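# Semi-local simple connectedness of limit spaces without volume comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sormani and Wei proved that a compact Gromov–Hausdorff limit of closed $n$-manifolds with Ricci curvature bounded below has a universal cover. J. Wang proved that such limits, and all $\mathrm{RCD}^*(K,N)$ spaces with $N<\infty$, are semi-locally simply connected. We prove semi-local simple connectedness of the limit assuming only $\mathrm{Ric}+\mathrm{Hess}\,f_i\ge K$, with no control on the functions $f_i$. The dimensions of the manifolds may also be unbounded, provided the limit has finite Hausdorff dimension. We also extend Wang's theorem to locally compact $\mathrm{RCD}(K,\infty)$ spaces of finite analytic dimension.

## 1. Introduction

### Known results

Let $Y$ be a Gromov–Hausdorff limit of closed $n$-manifolds $M_i$ with $\mathrm{Ric}\ge K$ and bounded diameter. Sormani and Wei [SW1] proved that $Y$ has a universal cover, and that $\pi_1(M_i)$ surjects onto its deck group for large $i$. They left open whether this cover is simply connected.

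The existence of the universal cover was extended to noncompact limits in [SW2], and to $\mathrm{RCD}^*(K,N)$ spaces by Mondino and Wei [MW]. Pan and Wei [PW] proved that noncollapsed limits are semi-locally simply connected. Wang [W1], building on [PaW], removed the noncollapsing assumption. To my knowledge, the strongest known result is the following.

> **Theorem (Wang [W2]).** Let $X$ be an $\mathrm{RCD}^*(K,N)$ space with $N<\infty$. For every $x\in X$ and $R>0$ there is $\rho>0$ such that every loop in $B_\rho(x)$ is contractible in $B_R(x)$.

These proofs use Bishop–Gromov comparison on covering spaces, together with the regularity theory of Cheeger–Colding or Mondino–Naber. Both tools need $N<\infty$. Under $\mathrm{Ric}+\mathrm{Hess}\,f\ge K$, the volume comparison of Wei and Wylie [WW] needs a bound on $f$ or on $\nabla f$.

### New results

All manifolds are connected, and all $\mathrm{RCD}$ spaces have measures of full support.

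Let $V$ be an open subset of an $\mathrm{RCD}(K,\infty)$ space $(X,d,m)$. Its *analytic dimension* $\dim_aV$ is the supremum of the integers $k$ with the following property: for some $f_1,\dots,f_k\in W^{1,2}(X)$, the matrix $(\langle\nabla f_a,\nabla f_b\rangle)$ is invertible on a subset of $V$ of positive measure. On a weighted manifold this is the usual dimension. If $X$ is locally compact, it is at most the Hausdorff dimension $\dim_HV$ (Lemma 2).

**Theorem A.** *Let $(M_i,g_i)$ be closed Riemannian manifolds that converge in the Gromov–Hausdorff sense to a compact space $Y$. Suppose that*
$$\mathrm{Ric}_{g_i}+\mathrm{Hess}\,f_i\ge Kg_i$$
*for some smooth functions $f_i$, and that*
$$\liminf_i\dim M_i<\infty\qquad\text{or}\qquad\dim_HY<\infty .$$
*Then $Y$ is semi-locally simply connected, so it has a simply connected universal cover. For all large $i$ there is a surjective homomorphism $\pi_1(M_i)\to\pi_1(Y)$.*

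*The same holds for compact $\mathrm{RCD}(K,\infty)$ spaces $X_i$ in place of $M_i$, with $\dim_aX_i$ in place of $\dim M_i$.*

Theorem A follows from the next two results.

**Theorem B.** *Let $X$ be a locally compact $\mathrm{RCD}(K,\infty)$ space.*

1. *If some nonempty open subset has finite analytic dimension, then $X$ has a universal cover.*
2. *Suppose that the open sets of finite analytic dimension have dense union. Then for every $x\in X$ and $R>0$ there is $\rho>0$ such that every loop in $B_\rho(x)$ is contractible in $B_R(x)$.*

An $\mathrm{RCD}^*(K,N)$ space is a locally compact $\mathrm{RCD}(K,\infty)$ space with $\dim_H\le N$. So Theorem B contains the theorems of Mondino–Wei and Wang.

Without volume comparison, the limit measure need not have full support. For example, take $[-1,1]$ with the normalized weights $e^{-ix^2}$. Thus the limit measure need not make $Y$ an $\mathrm{RCD}$ space. The following theorem, which has no dimension hypothesis, deals with this.

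**Theorem C.** *Let $(X_i,d,m_i)$ be compact $\mathrm{RCD}(K,\infty)$ probability spaces, isometrically embedded in a compact metric space $Z$. Suppose that $X_i\to Y$ in the Hausdorff distance and $m_i\to m$ weakly. Then $Y$ strongly deformation retracts onto $\operatorname{supp}m$ through $1$-Lipschitz maps.*

**Some dimension hypothesis is necessary in A and B.** The flat tori $\prod_{j\le i}S^1(2^{-j})$ converge to an infinite torus. This is a compact $\mathrm{RCD}(0,\infty)$ space with no universal cover.

**Theorem B does not reduce to the case $N<\infty$ by a change of measure or a bi-Lipschitz change of metric.** On the open unit disc put
$$g=dr^2+\varphi(r)^2d\theta^2,\qquad\varphi(r)=re^{r^2/(1-r^2)}.$$
Let $f=h(r^2)$, with $h$ smooth, increasing and convex. Since $r\varphi'/\varphi\ge1$, we have $\mathrm{Hess}\,f\ge2h'(r^2)g$. Choose $h$ so that $2h'(r^2)\ge\varphi''/\varphi$ and $e^{-f}\mathrm{vol}$ is finite.

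The discs $\{r\le s\}$, $s<1$, are convex, hence $\mathrm{RCD}(0,\infty)$. Their limit, the metric completion, is a compact $\mathrm{RCD}(0,\infty)$ space of analytic dimension $2$. For small $\varepsilon$, the circle $r=1-\varepsilon$ contains at least $\varphi(1-2\varepsilon)$ points that are $\varepsilon$-separated. This number grows faster than any power of $1/\varepsilon$. So the space is not bi-Lipschitz to any $\mathrm{RCD}^*(K',N)$ space with $N<\infty$.

### Method

As in [SW1], we bound the number of deck transformations of bounded displacement, uniformly over all covers. The bound is obtained in a different way.

The lower curvature bound gives a sharp upper bound for the Fisher information of the heat flow in each tangent direction, on every cover. In finite dimension, the base space nearly attains this bound at small times. We deduce that heat on a cover stays mostly on one sheet, up to a time that does not depend on the cover (Proposition 4). A dimension-free Harnack inequality then gives the count. The Fisher metric of the heat kernel has recently been used for other purposes; see for example [CK].

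## 2. Preliminaries

Let $X$ be a locally compact $\mathrm{RCD}(K,\infty)$ space. It is proper and geodesic. Put $\kappa=\max(-K,0)$ and
$$\mathcal E(f,h)=\int\langle\nabla f,\nabla h\rangle\,dm,\qquad\mathcal E(f)=\mathcal E(f,f),\qquad H_t=e^{t\Delta}.$$
We use the usual first-order calculus and the following known facts.

**(F1)** [AGS] If $f\in W^{1,2}$ and $|\nabla f|\le L$, then $f$ has an $L$-Lipschitz representative. By truncation, the same holds locally on open sets.

**(F2)** [Sa] For $f\in W^{1,2}$ we have $|\nabla H_tf|\le e^{\kappa t}H_t|\nabla f|$.

**(F3)** [Sa], [AMS, Lemma 6.7] Bounded Lipschitz functions in $D(\Delta)$ with bounded Laplacian are dense in $W^{1,2}$. Let $\mathcal D(V)$ denote those with compact support in the open set $V$. For every compact $C\subset V$ there is a *cutoff* $\chi\in\mathcal D(V)$, with $0\le\chi\le1$ and $\chi=1$ near $C$.

**(F4)** [AGS] Let $X$ be compact with $m(X)=1$, and let $\mathrm{Ent}\ge0$ be the entropy relative to $m$. The curve of probability measures $\mu_t=H_t\delta_x$ is $W_2$-continuous on $[0,\infty)$. Its entropy is finite and nonincreasing for $t>0$. For every probability measure $\nu$ of finite entropy and $0\le s\le t$,
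$$e^{-\kappa t}W_2^2(\mu_t,\nu)-e^{-\kappa s}W_2^2(\mu_s,\nu)\le2\int_s^te^{-\kappa r}(\mathrm{Ent}\,\nu-\mathrm{Ent}\,\mu_r)\,dr.\tag{1}$$
Moreover, $W_2(H_t\delta_x,H_t\delta_y)\le e^{\kappa t}d(x,y)$. By the local Poincaré inequality for the heat semigroup, every $1$-Lipschitz function has variance at most $2te^{2\kappa t}$ under $\mu_t$.

**(F5)** [AGS], [GMS], [AH] In the setting of Theorem C, $S=\operatorname{supp}m$ is $\mathrm{RCD}(K,\infty)$. Every $f\in W^{1,2}(S)$ is a $W^{1,2}$-strong limit of functions $f_i\in W^{1,2}(X_i)$. For two such sequences, $\langle\nabla f_i,\nabla h_i\rangle\to\langle\nabla f,\nabla h\rangle$ strongly in $L^1$.

In (F5), the laws of the Gram matrices of finitely many gradients therefore converge weakly. Since the singular matrices form a closed set,
$$\dim_aS\le\liminf_i\dim_aX_i.\tag{2}$$

We need a local form of the Bochner–Kato inequality. For vectors $a,b$ put $\Theta(a,b)=\langle a,b\rangle/|a|$ if $a\ne0$, and $\Theta(0,b)=-|b|$. This is the left derivative of $s\mapsto|a+sb|$ at $0$. It is lower semicontinuous, and $|\Theta(a,b)|\le|b|$.

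**Lemma 1.** *If $f\in D(\Delta)$, then $|\nabla f|\in W^{1,2}$ and*
$$\mathcal E(|\nabla f|)\le\|\Delta f\|_2^2+\kappa\mathcal E(f).\tag{3}$$
*Suppose also that $\Delta f=h$ on an open set $V$, where $h\in W^{1,2}(X)$. Then for every nonnegative $\psi\in W^{1,2}$ with compact support in $V$,*
$$\int\psi\,\Theta(\nabla f,\nabla h)+\mathcal E(\psi,|\nabla f|)\le\kappa\int\psi|\nabla f|.\tag{4}$$

*Proof.* Put $v=|\nabla f|$. By (F2),
$$\frac1s\int v(v-H_sv)\le\frac1s\big(\mathcal E(f)-e^{-\kappa s}\mathcal E(f,H_sf)\big).$$
Letting $s\to0$ gives (3).

If $\Delta f\in W^{1,2}$, then (F2) and the convexity of the norm give
$$e^{\kappa s}H_sv\ge v+s\,\Theta(\nabla f,\nabla\Delta f)+o(s),$$
with the error measured in $L^2$. Testing with $\psi$ gives (4) in this case.

In general, choose $r_k\in W^{1,2}$ that vanish near $\operatorname{supp}\psi$ and tend to $\Delta f-h$ in $L^2$. Put $f_k=(1-\Delta)^{-1}(f-h-r_k)$. Then $f_k\to f$ in $D(\Delta)$, and
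$$\Delta f_k=f_k-f+h+r_k\in W^{1,2}.$$
So $\nabla\Delta f_k\to\nabla h$ in $L^2(\operatorname{supp}\psi)$. By (3), $|\nabla f_k|\to v$ weakly in $W^{1,2}$. Now (4) for $f_k$ passes to the limit by Fatou's lemma. ∎

Suppose that $\dim_aV\ge k\ge1$. By (F3) there are $f_1,\dots,f_k\in\mathcal D(V)$ whose Gram matrix $M=(\langle\nabla f_a,\nabla f_b\rangle)$ has determinant $J\not\equiv0$. By Lemma 1 and polarization, the entries of $M$ lie in $W^{1,2}\cap L^\infty$. Hence so does $J$.

**Lemma 2.** $\dim_aV\le\dim_HV$.

*Proof.* This is Malliavin's integration by parts. Take $f=(f_1,\dots,f_k)$ as above, and let $M^*$ be the adjugate of $M$. For $\phi\in C_c^1(\mathbb R^k)$,
$$\int(\partial_a\phi)(f)\,J=\sum_b\int M^*_{ab}\langle\nabla(\phi\circ f),\nabla f_b\rangle=-\sum_b\int\phi(f)\big(\langle\nabla M^*_{ab},\nabla f_b\rangle+M^*_{ab}\Delta f_b\big).$$
The right side is bounded by $C\|\phi\|_\infty$. So the first derivatives of the nonzero finite measure $f_*(Jm)$ are finite measures, and $f_*(Jm)$ is absolutely continuous. Thus the Lipschitz image $f(V)\subset\mathbb R^k$ has positive Lebesgue measure, and $\dim_HV\ge k$. ∎

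## 3. Gradient estimates on covers of open sets

Let $U\subset X$ be open and connected. Let $\pi:\tilde U\to U$ be a connected regular cover. Its deck group $G$ is countable. The measure and the local Sobolev calculus lift to $\tilde U$. We identify functions on $U$ with $G$-invariant functions on $\tilde U$.

Let $P_t$ be the Dirichlet heat semigroup of $\tilde U$. It is symmetric and sub-Markovian, acts on bounded Borel functions, and commutes with $G$. Its form domain is the closure of the compactly supported Sobolev functions. This domain contains every $W^{1,2}(\tilde U)$ function supported over a compact subset of $U$: use a finite partition of unity on $U$ and sum over the sheets.

On bounded $G$-invariant functions, $P_t$ agrees with the Dirichlet heat semigroup of $U$. Indeed, let $F\ge0$ be such a function and let $\lambda>0$. On either space, the resolvent $(\lambda-\Delta)^{-1}F$ is the least nonnegative local weak solution of $(\lambda-\Delta)w=F$. The solution on $U$ lifts to $\tilde U$, and the solution on $\tilde U$ is invariant and descends to $U$. So the resolvents agree, and hence so do the semigroups. We write $P_t$ for both.

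Part (a) of the next lemma is an estimate of Souplet–Zhang type [SZ]. Part (b) localizes the reverse Poincaré inequality (see [BGL]). It is essential that its constant tends to $1$ as $t\to0$.

**Lemma 3.** *Let $\chi\in\mathcal D(U)$ be a cutoff. There are constants $\alpha,\beta$, depending only on $\kappa$, $\|\nabla\chi\|_\infty$ and $\|\Delta\chi\|_\infty$, such that the following hold a.e. on $\tilde U$ for every $0<t\le1$.*

*(a) If $0\le F\le1$ and $u=P_tF$, then $\sqrt t\,\chi^2|\nabla u|\le\alpha u(1-\log u)$.*

*(b) For every bounded $F$,*
$$Q_t(F):=(1+\beta t)\big(P_t(F^2)-(P_tF)^2\big)-2t\chi^2|\nabla P_tF|^2\ \ge\ 0.$$

*Proof.* We may assume that $F$ is locally Lipschitz with compact support. Indeed, if $F_k\to F$ boundedly a.e., then $P_tF_k\to P_tF$ in $L^2_{\rm loc}$, and both estimates pass to the limit by lower semicontinuity.

Put $u=P_tF$, $v=|\nabla u|$ and $\mathcal L=\partial_t-\Delta$. For $t>0$, the function $u$ is smooth in $t$ with values in the form domain. So $v$ is locally Lipschitz in $t$ with values in $L^2$, and $\partial_tv=\Theta(\nabla u,\nabla\Delta u)$ for a.e. $t$.

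Let $\theta$ be a cutoff supported in an evenly covered ball, and regard it as a function on one sheet. Then $\theta u$, viewed on $X$, lies in $D(\Delta)$, with
$$\Delta(\theta u)=\theta\Delta u+2\langle\nabla\theta,\nabla u\rangle+u\Delta\theta.$$
Apply Lemma 1 with $f=\theta u$, $h=\theta\Delta u$ and $V=\operatorname{int}\{\theta=1\}$. Then sum over the sheets and use a partition of unity. This shows that $v$ is in $W^{1,2}$ on the preimage of each relatively compact open subset of $U$, and that for a.e. $t$
$$\mathcal Lv\le\kappa v.\tag{5}$$
Here and below, differential inequalities are tested against bounded nonnegative $W^{1,2}$ functions supported over a compact subset of $U$.

*(a)* Let $0<\varepsilon<1$ and $w=\varepsilon+(1-\varepsilon)u$. In this part let $v=|\nabla w|$, which also satisfies (5). Put
$$\Phi(s)=\alpha s(1-\log s),\qquad\ell=-\log w\ge0,\qquad\zeta=\sqrt t\,\chi^2,\qquad z=\zeta v-\Phi(w).$$
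Then $\Phi'(w)=\alpha\ell$ and $\Phi(w)\Phi''(w)=-\alpha^2(1+\ell)$. By (5),
$$\mathcal Lz\le v(\mathcal L\zeta+\kappa\zeta)-2\langle\nabla\zeta,\nabla v\rangle+\Phi''(w)v^2.\tag{6}$$
On $\{z>0\}$ we have $\zeta>0$, $z\le\zeta v$, $v>\Phi(w)/\zeta$, and $\zeta\nabla v=\nabla z-v\nabla\zeta+\alpha\ell\nabla w$. Hence on this set
$$2z|\nabla\zeta||\nabla v|\le|\nabla z|^2+\frac{zv}{\zeta}\big(3|\nabla\zeta|^2+2\alpha\ell|\nabla\zeta|\big),\qquad z\,\Phi''(w)v^2\le-\frac{zv}{\zeta}\,\alpha^2(1+\ell).$$
Test (6) with $\min(z_+,k)$ and let $k\to\infty$, using monotone convergence for the last term. We obtain
$$\frac12\frac d{dt}\int z_+^2\le\int_{\{z>0\}}\frac{zv}{\zeta}\Big[\zeta\mathcal L\zeta+\kappa\zeta^2+3|\nabla\zeta|^2+2\alpha\ell|\nabla\zeta|-\alpha^2(1+\ell)\Big].$$
Since $\zeta\,\partial_t\zeta=\chi^4/2$, the bracket is negative for $t\le1$ once $\alpha$ is large in terms of the stated quantities. Also $\|z_+\|_2^2\le t\,\mathcal E(F)\to0$ as $t\to0$. So $z\le0$, and letting $\varepsilon\to0$ proves (a).

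*(b)* Return to $v=|\nabla u|$. Applying (a) to the positive and negative parts of $F$, with a larger cutoff, gives $v\le C/\sqrt t$ over a neighbourhood of $\operatorname{supp}\chi$. By (5),
$$\mathcal L(\chi^2v^2)\le2\kappa\chi^2v^2-2\chi^2|\nabla v|^2+8\chi v|\nabla\chi||\nabla v|-v^2\Delta(\chi^2)\le\beta v^2,$$
where $\beta=2\kappa+8\|\nabla\chi\|_\infty^2+\|\Delta(\chi^2)\|_\infty$.

The function $\sigma=P_t(F^2)-u^2$ is nonnegative and satisfies $\mathcal L\sigma=2v^2$. Fix $T\le1$ and put $z=2t\chi^2v^2-(1+\beta T)\sigma$. Then $\mathcal Lz\le0$ for $t\le T$, and $z_+$ is supported over $\operatorname{supp}\chi$. So $\|z_+\|_2$ is nonincreasing on $(0,T]$. It is also $O(\sqrt t)$ as $t\to0$. Hence $z\le0$ at $t=T$. ∎

The cutoff can be chosen equal to $1$ on any given compact set. So by (F1), the functions $P_tF$ with $0\le F\le1$ are locally Lipschitz, uniformly in $F$ and locally uniformly in $t\in(0,1]$. We always use these continuous representatives. In particular, $P_t$ commutes pointwise with increasing limits of such $F$.

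Integrating (a) along a path gives a Harnack inequality. Suppose that $0\le F\le1$, and that $y,y'\in\tilde U$ are joined by a path of length at most $L$ lying over $\operatorname{int}\{\chi=1\}$. Then
$$1-\log P_tF(y')\le e^{\alpha L/\sqrt t}\,\big(1-\log P_tF(y)\big).\tag{7}$$
In particular, $P_tF>0$ everywhere unless $F=0$ a.e.

## 4. Heat stays on one sheet for a uniform time

This is the main step.

**Proposition 4.** *Let $V$ be an open ball with $\overline V\subset U$ and $1\le n:=\dim_aV<\infty$. There is $t_0\in(0,1]$ with the following property. For every connected regular cover $\tilde U\to U$, there are a point $y\in\pi^{-1}(V)$ and a Borel function $F\ge0$ on $\tilde U$ such that*
$$\sum_{g\in G}F\circ g\le1\qquad\text{and}\qquad P_{t_0}F(y)\ge\tfrac12.$$

*Proof.* **Step 1: data on the base.** Fix a cutoff $\chi\in\mathcal D(U)$ equal to $1$ near $\overline V$. Fix $f_1,\dots,f_n\in\mathcal D(V)$ with Gram determinant $J\not\equiv0$. Choose $\lambda>0$ so that
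$$\eta=(J-\lambda)_+\in W^{1,2}\cap L^\infty$$
is not zero. Both $\eta$ and $\nabla\eta$ vanish a.e. outside $\Omega=\{J>\lambda\}\subset V$.

Since $\dim_aV=n$, every gradient lies in the span of $\nabla f_1,\dots,\nabla f_n$ a.e. on $\Omega$. The inverse of the Gram matrix is bounded there. Hence, for every locally Sobolev function $h$ on $\tilde U$,
$$|\nabla h|^2\le C\sum_{k=1}^n\langle\nabla h,\nabla f_k\rangle^2\quad\text{a.e. over }\Omega.\tag{8}$$
This is the only use of finite dimension. The constants $C$ in this proof depend only on the data just chosen. They do not depend on the cover, or on $t$ or $\varepsilon$ below.

Let $f$ be one of the $f_k$. It lies in the domain of the Dirichlet Laplacian of $U$. The spectral theorem on $L^2(U)$ gives
$$\|f\|_2^2-\|P_tf\|_2^2\le2t\,\mathcal E(f),\qquad\mathcal E(P_tf)\ge\mathcal E(f)-2t\|\Delta f\|_2^2,\qquad\mathcal E(P_tf-f)\le t\|\Delta f\|_2^2.$$
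Since $\nabla f=0$ where $\chi<1$, the last two inequalities imply
$$\int_U\chi^2|\nabla P_tf|^2\ge\mathcal E(f)-3t\|\Delta f\|_2^2.$$
Also $\int_UP_t(f^2)\le\|f\|_2^2$. So the terms of order $t$ in $\int_UQ_t(f)$ cancel, and
$$\int_UQ_t(f)\le Ct^2,\qquad\int_U|\nabla(P_tf-f)|^2\le Ct.\tag{9}$$

**Step 2: the Fisher information estimate.** Fix a cover, and a Borel set $E\subset\tilde U$ that $\pi$ maps bijectively onto $V$. Let $0<\varepsilon<1$. Up to a null set, partition $E$ into finitely many Borel sets $E_j$ of positive measure with $\operatorname{diam}\pi(E_j)\le\varepsilon$. Pick $x_j\in\pi(E_j)$. For $0<t\le1$ put
$$u_{jg}=P_t\mathbf 1_{gE_j}>0,\qquad u_j=\sum_gu_{jg}=P_t\mathbf 1_{\pi(E_j)},\qquad q_{jg}=\frac{u_{jg}}{u_j}.$$
Then $\sum_gq_{jg}=1$ and $\sum_ju_j\le1$. For $f\in\{f_1,\dots,f_n\}$ put
$$s_{jg}=\langle\nabla\log u_{jg},\nabla f\rangle,\qquad c_j=\frac{1+\beta t}{2t}\big(f(x_j)-P_tf\big).$$
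Note that $c_j$ does not depend on $g$. We claim that, a.e. over $V$,
$$\sum_{j,g}u_{jg}s_{jg}^2\le\frac Ct,\tag{10}$$
$$\sum_{j,g}u_{jg}(s_{jg}-c_j)^2\le C\Big(\frac{Q_t(f)}{t^2}+\frac{|\nabla(P_tf-f)|^2}{t}+\frac{\varepsilon^2}{t^2}\Big).\tag{11}$$

The argument is that of the Cramér–Rao inequality. Let $(b_{jg})$ be a finitely supported family of rational numbers. Put
$$F=\sum b_{jg}\mathbf 1_{gE_j},\qquad\|b\|^2=\sum b_{jg}^2u_{jg}=P_t(F^2).$$
Over $V$, Lemma 3(b) gives $|\nabla P_tF|\le C\|b\|/\sqrt t$. Therefore
$$\Big|\sum b_{jg}u_{jg}s_{jg}\Big|=|\langle\nabla P_tF,\nabla f\rangle|\le C\|b\|/\sqrt t.$$

Next, $Q_t$ is a nonnegative quadratic form and $Q_t(F)\le C\|b\|^2$. The Cauchy–Schwarz inequality for $Q_t$, applied to $F$ and $f$, gives
$$\Big|(1+\beta t)\big(P_t(Ff)-P_tF\,P_tf\big)-2t\langle\nabla P_tF,\nabla P_tf\rangle\Big|\le C\|b\|\,Q_t(f)^{1/2}.$$
Since $f$ is Lipschitz,
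$$\Big|P_t(Ff)-\sum b_{jg}f(x_j)u_{jg}\Big|\le C\varepsilon P_t|F|\le C\varepsilon\|b\|.$$
Combining these two inequalities with the bound on $|\nabla P_tF|$ yields
$$\Big|\sum b_{jg}u_{jg}(s_{jg}-c_j)\Big|\le C\|b\|\Big(\frac{Q_t(f)^{1/2}}t+\frac{|\nabla(P_tf-f)|}{\sqrt t}+\frac\varepsilon t\Big).$$
There are only countably many families $b$, so at a.e. point these bounds hold for all of them. Duality in the weighted $\ell^2$ space proves (10) and (11).

By (8), (10) and the Cauchy–Schwarz inequality,
$$\sum_{j,g}|\nabla u_{jg}|\le C/\sqrt t\quad\text{a.e. over }\Omega.\tag{12}$$
The partial sums of $\sum_gu_{jg}$ converge to $u_j$ weakly in $W^{1,2}_{\rm loc}$. So $\nabla u_j=\sum_g\nabla u_{jg}$ over $\Omega$. Thus $s_j=\langle\nabla\log u_j,\nabla f\rangle$ is the mean of the numbers $s_{jg}$ with weights $q_{jg}$. The mean minimizes the mean square deviation, and $q_{jg}\le1$. Hence
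$$\sum_gu_j\langle\nabla q_{jg},\nabla f\rangle^2=\sum_gq_{jg}u_{jg}(s_{jg}-s_j)^2\le\sum_gu_{jg}(s_{jg}-c_j)^2.$$
Sum over $j$ and over $f=f_1,\dots,f_n$. By (8), (9) and (11),
$$\int_\Omega\sum_{j,g}u_j|\nabla q_{jg}|^2\le C\Big(1+\frac{\varepsilon^2}{t^2}\Big).\tag{13}$$
The integrand is $G$-invariant, and the integral is taken on the base.

**Step 3: concentration on one sheet.** Let $e$ be the identity of $G$, and define
$$a(t)=\int_U\eta\sum_{j,g}\frac{u_{jg}^2}{u_j}=\sum_j\int_{\tilde U}\eta\,\frac{u_{je}^2}{u_j}.$$
For $t>0$, the function $u_{je}$ is $C^1$ in $t$ with values in $L^2(\tilde U)$, and $u_j$ is $C^1$ with values in $L^2(U)$. Near $\overline V$, the function $u_j$ is Lipschitz and bounded away from $0$, locally uniformly in $t$. So $a$ is locally Lipschitz on $(0,1]$, and
$$a'(t)=\sum_j\Big(\int_{\tilde U}2\eta\,q_{je}\,\Delta u_{je}-\int_U\eta\Big(\sum_gq_{jg}^2\Big)\Delta u_j\Big).$$
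Since $\sum_gq_{jg}^2\le1$, the functions $\eta q_{je}$ and $\eta\sum_gq_{jg}^2$ lie in the form domains of $\tilde U$ and $U$ respectively. Integration by parts gives
$$a'(t)=-\int_U\sum_{j,g}\Big(2\eta\,u_j|\nabla q_{jg}|^2+\big\langle\nabla\eta,\ 2q_{jg}\nabla u_{jg}-q_{jg}^2\nabla u_j\big\rangle\Big).$$
The terms containing $\nabla\eta$ have sum at most $3|\nabla\eta|\sum_{j,g}|\nabla u_{jg}|$ in absolute value. So (12) and (13) give $a'(t)\ge-C(t^{-1/2}+\varepsilon^2t^{-2})$. Integrating from $\varepsilon$, we find a constant $C_0$, independent of the cover, such that
$$a(t)\ge a(\varepsilon)-C_0\sqrt t\qquad(\varepsilon\le t\le1).\tag{14}$$

To bound $a(\varepsilon)$ from below, restrict the integral over $\tilde U$ to $E$, and use $u_{je}^2/u_j\ge2u_{je}-u_j$. This gives
$$a(\varepsilon)\ge2\int_E\eta\,P_\varepsilon\mathbf 1_E-\int_U\eta.$$
The right side does not depend on the partition. By strong continuity of $P_t$, it tends to $\int_U\eta$ as $\varepsilon\to0$.

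Fix $t_0\in(0,1]$ with $C_0\sqrt{t_0}\le\frac14\int_U\eta$. This choice does not depend on the cover. Given the cover, choose $\varepsilon<t_0$ so small that $a(\varepsilon)>\frac34\int_U\eta$. By (14), $a(t_0)>\frac12\int_U\eta$. So at time $t_0$ there is a point $y$ over $V$ with
$$\sum_{j,g}q_{jg}(y)\,u_{jg}(y)>\tfrac12.$$
The function $F=\sum_{j,g}q_{jg}(y)\mathbf 1_{gE_j}$ has both required properties. ∎

## 5. Proof of Theorem B

We may assume that $X$ is not a point. Then every nonempty open set has $\dim_a\ge1$. Otherwise (F1) would make all distance functions locally constant on it.

We recall some covering theory [Sp, Chapter 2, Section 5]. Let $\mathcal U$ be an open cover of a connected open set $U$. The loops contained in members of $\mathcal U$, joined to the base point by arbitrary paths, generate a normal subgroup $\pi(\mathcal U)$ of $\pi_1(U)$. This subgroup is the group of a connected regular cover. The group of any connected cover contains $\pi(\mathcal U)$ for some $\mathcal U$.

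**Proposition 5.** *Let $U\subset X$ be open and connected. Suppose that $U$ contains a nonempty open set of finite analytic dimension. Then for each $x\in U$ there is $\rho>0$ such that every loop in $B_\rho(x)$ lifts to a loop in every connected regular cover of $U$.*

*Proof.* Choose a ball $V$ as in Proposition 4, a rectifiable path in $U$ from its centre to $x$, and $r>0$ with $\overline B_r(x)\subset U$. Fix a cutoff $\chi$ equal to $1$ near $\overline V$, near this path and near $\overline B_r(x)$. There is $L$ such that every point of $V$ is joined to $x$, within $\operatorname{int}\{\chi=1\}$, by a path of length at most $L$.

Let $\Gamma\lhd\pi_1(U,x)$ be the group of a connected regular cover. Let $\nu(\Gamma)$ be the number of classes in $\pi_1(U,x)/\Gamma$ represented by loops of length at most $r$.

Take $y$ and $F$ from Proposition 4. Conjugate these loops to loops at $\pi(y)$, and lift them starting at $y$. Their endpoints are $\nu(\Gamma)$ distinct points of the orbit $Gy$. Each is joined to $y$ by a path of length at most $r+2L$ over $\operatorname{int}\{\chi=1\}$. By (7), at each of these points
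$$P_{t_0}F\ge c:=\exp\Big(1-(1+\log2)\,e^{\alpha(r+2L)/\sqrt{t_0}}\Big)>0.$$
On the other hand,
$$\sum_gP_{t_0}F(gy)=P_{t_0}\Big(\sum_gF\circ g\Big)(y)\le1.$$
Hence $\nu(\Gamma)\le1/c$, and this bound does not depend on the cover.

Choose $\Gamma_0$ maximizing $\nu$. For any $\Gamma$, the intersection $\Gamma\cap\Gamma_0$ is again the group of a connected regular cover. By maximality, $\nu(\Gamma\cap\Gamma_0)=\nu(\Gamma_0)$. So two loops of length at most $r$ that agree modulo $\Gamma_0$ also agree modulo $\Gamma$. In particular, such a loop lies in every $\Gamma$ if it lies in $\Gamma_0$.

Choose $\rho\le r/3$ so that $B_\rho(x)$ is evenly covered in the cover with group $\Gamma_0$. Let $\Gamma$ be given. Modulo $\Gamma$, a loop at $x$ in $B_\rho(x)$ agrees with a sufficiently fine inscribed geodesic polygon in $B_\rho(x)$. This polygon is a product of geodesic triangles in $B_\rho(x)$, each with a vertex at $x$ and perimeter at most $3\rho\le r$. Each triangle lies in $\Gamma_0$, hence in $\Gamma$. Loops based at other points of the ball are handled by conjugation. ∎

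*Proof of Theorem B(1).* Apply Proposition 5 with $U=X$. Let $\mathcal U_0$ be the open cover by the resulting balls. Then $\pi(\mathcal U_0)\subset\pi(\mathcal U)$ for every open cover $\mathcal U$. So the cover with group $\pi(\mathcal U_0)$ is universal. ∎

*Proof of Theorem B(2).* We use Wang's iteration [W2]. Put $r_k=2^{-k-1}R$ for $k\ge1$. Proposition 5 applies to every open ball. By compactness of $\overline B_R(x)$, there are numbers $\delta_k\in(0,r_k)$ with the following property. Every loop $\gamma$ of diameter less than $\delta_k$ that meets $\overline B_R(x)$ lies in a ball $B$ of radius $r_k/2$, and lifts to a loop in every connected regular cover of $B$.

Apply this to the cover of $B$ defined by all open subsets of diameter less than $\delta_{k+1}$. Then $\gamma$ is homotopic in $B$ to a product of conjugates of loops of diameter less than $\delta_{k+1}$. So $\gamma$ extends to a map into $B$ from a disc with finitely many round holes, whose boundaries are mapped to these smaller loops. The holes have disjoint closures in the interior of the disc.

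Start with a loop in $B_{\delta_1/3}(x)$ and $k=1$. Repeat the construction in each hole with $k=2$, and so on. The piece added at stage $k$ in any one hole has image of diameter at most $r_k$. So all images stay within distance $\delta_1/3+\sum_kr_k<R$ of $x$, and the construction can always be continued.

On a closed hole created at stage $k$, all values ever assigned lie in a set of diameter at most $2\sum_{l>k}r_l$. At a point that lies in holes of every stage, define the map as the resulting limit. Such a point is interior to each of these holes, so the map is continuous there. Every other point has a neighbourhood covered by finitely many closed pieces. We obtain a continuous contraction in $B_R(x)$. ∎

## 6. Proof of Theorem C

The retraction is a limit of the heat flows of $X_i$ over times that tend to zero. The difficulty is to parametrize these flows equicontinuously. For this we use that gradient curves of convex functionals are self-contracted, a notion from [DLS].

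Let $\mathcal P(Z)$ be the compact space of probability measures on $Z$, with the distance $W_2$. Write $H^i_t$ for the heat flow of $X_i$, and $S=\operatorname{supp}m$.

**Step 1: reparametrization.** Define a metric on $[0,1]$ by
$$\varrho_i(s,t)=|s-t|+\sup_{x\in X_i}W_2(H^i_s\delta_x,H^i_t\delta_x).$$
By (F4), the maps $x\mapsto H^i_t\delta_x$ are $e^\kappa$-Lipschitz maps from a subset of $Z$ to $\mathcal P(Z)$, and they depend continuously on $t$. So $\varrho_i$ is continuous. By the proof of the Arzelà–Ascoli theorem, the spaces $([0,1],\varrho_i)$ are totally bounded uniformly in $i$.

Let $t_1\le t_2\le t_3$. Apply (1) on $[t_1,t_2]$ with $\nu=H^i_{t_3}\delta_x$. Entropy is nonincreasing, so the right side is at most $0$. Hence
$$\varrho_i(t_2,t_3)\le e^\kappa\varrho_i(t_1,t_3).\tag{15}$$

For each $k\ge1$, partition $[0,1]$ as follows. Put $s_0=0$. Let $s_l$ be the first time after $s_{l-1}$ with $\varrho_i(s_{l-1},s_l)=2^{-k}$. If there is no such time, end the partition at $1$. By (15), the points $s_l$ are $e^{-\kappa}2^{-k}$-separated. So the partition has at most $N_k$ intervals, where $N_k$ does not depend on $i$. Each interval has $\varrho_i$-diameter at most $2^{1-k}$.

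Let $\lambda_{ik}$ be the probability measure that gives these intervals equal mass and is uniform on each. The probability measure $\sum_k2^{-k}\lambda_{ik}$ has full support and no atoms. Let $\tau_i:[0,1]\to[0,1]$ be the inverse of its distribution function.

If $|\sigma-\sigma'|<2^{-k}/N_k$, then the interval between $\tau_i(\sigma)$ and $\tau_i(\sigma')$ contains no whole interval of the $k$-th partition. It therefore lies in the union of two adjacent ones, and
$$\varrho_i(\tau_i(\sigma),\tau_i(\sigma'))\le2^{2-k}.$$
So the functions $\tau_i$ and the maps
$$\Psi_i:X_i\times[0,1]\to\mathcal P(Z),\qquad\Psi_i(x,\sigma)=H^i_{\tau_i(\sigma)}\delta_x,$$
are equicontinuous.

Pass to a subsequence along which $\tau_i\to\tau$ uniformly, and $\Psi_i(x_i,\sigma)\to\Psi(y,\sigma)$ whenever $x_i\to y$. Here $\Psi:Y\times[0,1]\to\mathcal P(Y)$ is continuous. The function $\tau$ is continuous and nondecreasing, with $\tau(0)=0$ and $\tau(1)=1$. Put $\sigma_0=\max\tau^{-1}(0)<1$.

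**Step 2: the homotopy.** Let $\sigma\le\sigma_0$, so that $\tau_i(\sigma)\to0$. By (F4), every Lipschitz function has variance zero under $\Psi(y,\sigma)$. Hence $\Psi(y,\sigma)=\delta_{R_\sigma(y)}$ for some point $R_\sigma(y)\in Y$. This defines a continuous homotopy $(R_\sigma)_{0\le\sigma\le\sigma_0}$ with $R_0=\mathrm{id}$. Each $R_\sigma$ is $1$-Lipschitz, by the contraction estimate in (F4).

**Step 3: $R_{\sigma_0}(Y)\subset S$.** Taking $\nu=m_i$ in (1) gives
$$\mathrm{Ent}_{m_i}(H^i_t\delta_x)\le\frac{e^\kappa(\operatorname{diam}Z)^2}{2t}\qquad(0<t\le1).$$
Relative entropy is jointly lower semicontinuous under weak convergence. For $\sigma>\sigma_0$ we have $\tau(\sigma)>0$. So $\Psi(y,\sigma)$ has finite entropy relative to $m$, and is supported in $S$. Letting $\sigma\downarrow\sigma_0$ gives $R_{\sigma_0}(y)\in S$.

**Step 4: $S$ is fixed.** Let $y\in S$, $x_i\to y$, $\sigma\le\sigma_0$ and $r>0$. Let $\nu_i$ be the normalized restriction of $m_i$ to $B_r(y)$. Since $\liminf m_i(B_r(y))\ge m(B_r(y))>0$, the entropies of the $\nu_i$ are bounded for large $i$. Since $\tau_i(\sigma)\to0$, inequality (1) gives
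$$\limsup_iW_2(\Psi_i(x_i,\sigma),\nu_i)\le r.$$
Thus $d(R_\sigma(y),y)\le2r$. As $r$ is arbitrary, $R_\sigma(y)=y$. ∎

## 7. Proof of Theorem A

With the measure $e^{-f_i}\mathrm{vol}$, the manifold $M_i$ is an $\mathrm{RCD}(K,\infty)$ space of analytic dimension $\dim M_i$. So it suffices to treat compact $\mathrm{RCD}(K,\infty)$ spaces $X_i$.

Normalize their measures to have mass one. Realize the convergence as Hausdorff convergence in a compact metric space. Pass to a subsequence that realizes $\liminf\dim_aX_i$ and along which $m_i\to m$ weakly.

By (F5), $S=\operatorname{supp}m\subset Y$ is a compact $\mathrm{RCD}(K,\infty)$ space. Its analytic dimension is finite. This follows from (2) under the first hypothesis, and from Lemma 2 under the second. By Theorem B, $S$ is semi-locally simply connected.

By Theorem C there is a $1$-Lipschitz retraction $R:Y\to S$ that is homotopic to the identity of $Y$. A loop $\gamma$ in $B_\rho(y)$ is freely homotopic to $R\circ\gamma$, which lies in $S\cap B_\rho(R(y))$. For small $\rho$, the latter loop is contractible in $S$. So the compact length space $Y$ is semi-locally simply connected, and it has a simply connected universal cover.

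Finally, we use [SW1, Theorem 2.1], which goes back to Gromov and Tuschmann. It states that if $Y$ is a compact semi-locally simply connected length space, then the fundamental group of every compact length space sufficiently Gromov–Hausdorff close to $Y$ surjects onto $\pi_1(Y)$. This applies to all large $i$ in the original sequence. ∎
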